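\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\un}{\underline}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Symbolic dynamics for non-uniformly hyperbolic diffeomorphisms:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sarig and Ben Ovadia that all
$\chi$-hyperbolic measures of a $C^{1+\beta}$ diffeomorphism of a closed manifold,
of any dimension, admit a common finite-to-one H\"older coding by a locally compact
countable Markov shift.

Hyperbolicity is measured by a Lipschitz function on the manifold, defined by a
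finite-time condition. Shadowing follows from one linear estimate, the inverse
problem reduces to the Lipschitz property, and a lexicographic rule makes the coding
finite-to-one. No Lyapunov norms, Pesin charts or invariant manifolds are used.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Sarig \cite{Sarig} for surfaces, and Ben Ovadia \cite{BO} in every dimension, proved
that the non-uniformly hyperbolic part of a $C^{1+\beta}$ diffeomorphism is a
finite-to-one factor of a countable Markov shift. We give a new proof of the main
results of \cite{BO}. It relies on no statement from these papers, and the only fact
it needs from smooth ergodic theory is the Oseledec theorem.

\subsection{Main results}
Consider a countable directed graph in which an edge enters and an edge leaves each
vertex. Its {\em topological Markov shift} (TMS) is the space $\Sigma$ of bi-infinite
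paths $\un v=(v_n)_{n\in\Z}$, with the left shift $\sigma$ and the metric
$d(\un u,\un v)=\exp(-\min\{|n|:u_n\ne v_n\})$. If all vertices have finite degree,
then $\Sigma$ is locally compact. A path is {\em regular} if some vertex occurs in it
at infinitely many positive times, and some vertex at infinitely many negative times.
The set $\Sigma^\#$ of regular paths is Borel, and by Poincar\'e recurrence it has
full measure for all shift-invariant probability measures.

Throughout, $M$ is a compact smooth Riemannian manifold without boundary,
$f:M\to M$ is a $C^{1+\beta}$ diffeomorphism with $0<\beta<1$, and $\chi>0$ is
arbitrary. An ergodic $f$-invariant probability measure is {\em $\chi$-hyperbolic} if
it has Lyapunov exponents of both signs, and none in $[-\chi,\chi]$. The following
are Theorems 0.1--0.3 of \cite{BO}.

\begin{theorem}\label{main}
There are a locally compact TMS $\Sigma_\chi$ and a H\"older continuous map
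$\pi_\chi:\Sigma_\chi\to M$ with the following properties.
\begin{enumerate}
\item $\pi_\chi\circ\sigma=f\circ\pi_\chi$.
\item Each $\chi$-hyperbolic measure is carried by $\pi_\chi[\Sigma_\chi^\#]$, and
the restriction of $\pi_\chi$ to $\Sigma_\chi^\#$ is finite-to-one.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lift}
Each $\chi$-hyperbolic measure $\mu$ has the form $\wh\mu\circ\pi_\chi^{-1}$, where
$\wh\mu$ is an ergodic shift-invariant probability measure on $\Sigma_\chi$ and
$h_{\wh\mu}(\sigma)=h_\mu(f)$.
\end{theorem}

\begin{theorem}\label{bound}
One can attach an integer $N_\chi(a)$ to each vertex $a$ of $\Sigma_\chi$ so that the
following holds. If $\un v\in\Sigma_\chi$ visits $a$ at infinitely many negative
times and $b$ at infinitely many positive times, then $\pi_\chi(\un v)$ has at most
$N_\chi(a)N_\chi(b)$ preimages in $\Sigma_\chi^\#$.
\end{theorem}

\subsection{Applications}
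In \cite[\S5]{BO}, these statements and the work of Gurevich are shown to have two
consequences. The ergodic hyperbolic measures of maximal entropy form a finite or
countable set. If this set is non-empty, then $f^n$ has at least
$Ce^{nh_{top}(f)}$ fixed points, with $C>0$, for all large multiples $n$ of some
integer. We do not repeat these deductions.

Two further properties of the coding are often used in applications, and ours has
both: a locally finite Bowen relation (\S\ref{s.finite}), and a H\"older continuous
hyperbolic splitting over $\Sigma_\chi$ (Proposition \ref{splitting}).

\subsection{Comparison with earlier work}
The closest works are \cite{Sarig,BO}, which extend Bowen's method of pseudo-orbits
\cite{B75}. Their argument has since been streamlined and generalized; see
\cite{Lima,ALP}, and \cite{LS,BCLLY} for flows. The versions known to us share the
same parts: Lyapunov norms and Pesin charts, a graph transform, an inverse theorem
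which compares all the parameters of two chains of charts shadowing one orbit, and
the Bowen--Sinai refinement. The inverse theorem is the hardest part, because the
Lyapunov norm depends only measurably on the point.

From Sarig we keep the general plan, the set $\Sigma^\#$, and the idea that the sizes
along a pseudo-orbit should be forced to be nearly maximal. The final counting
argument is Bowen's \cite{B78}, in the form given in \cite{Sarig,LS}, and measures
are lifted as in \cite[\S13]{Sarig}.

Our other tools also have precedents. The finite-time condition of Definition
\ref{defQ} is a pointwise form of Ma\~n\'e's quasi-Anosov condition \cite{Mane}. That
recurrence upgrades such a condition to hyperbolicity is known in the uniform case
\cite{SS,Sel}. The operator in Theorem \ref{linear} goes back to Mather
\cite{Mather}. Dragi\v cevi\'c and Slijep\v cevi\'c \cite{DS} used it, with
exponentially weighted norms, to study non-uniform hyperbolicity and shadowing.
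Deducing global decay from estimates in finite windows is familiar from localization
theory \cite{FS}. Marcus, Petersen and Williams \cite{MPW} used lexicographically
minimal paths to find finite-to-one restrictions of factor codes. The graph of
\S\ref{s.finite} adapts the lexicographic coverings of finite automata of Sakarovitch
and de Souza \cite{SdS}.

What appears to be new is the Lipschitz function $Q$, the fact that it alone controls
shadowing, and the use of a lexicographic covering in place of the Bowen--Sinai
refinement. In \cite{BO} the coding is derived from a Markov partition. We obtain it
directly, and do not construct a partition.

\subsection{Overview of the construction}
\begin{enumerate}
\item \un{Chains} (\S\ref{s.chains}). The function $Q$ records how close a point is
to a point where all vectors are expanded by $df^N$ or by $df^{-N}$, for some $N$. A
chain is a pseudo-orbit $(x_n)$ with slowly varying radii $q_n\le Q(x_n)$.
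\item \un{Shadowing} (\S\ref{s.shadow}). A maximum principle shows that the
linearized orbit equation along a chain is injective, with a bound. For a periodic
chain this is a square linear system, so it is also surjective.
\item \un{Inverse problem} (\S\ref{s.inverse}). Since $Q$ is Lipschitz, two regular
chains which shadow one orbit have comparable radii. There are no norms or subspaces
to compare.
\item \un{Finite-to-one coding} (\S\ref{s.finite}). Each symbol is enlarged to record
the endpoints of lexicographically smaller competing paths, and such paths are
forbidden to rejoin the given one.
\end{enumerate}

\subsection{Notation}
Embed $M$ smoothly in some $\R^D$, and write $|\cdot|$ for the Euclidean norm. Using
it in place of the Riemannian metric affects neither Lyapunov exponents nor H\"older
continuity. For $x\in M$, let $P_x:\R^D\to T_xM$ be the orthogonal projection.

Compose $f$ with the nearest-point retraction of a tubular neighborhood onto $M$, and
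multiply by a smooth cut-off function equal to $1$ near $M$. This gives a compactly
supported $C^{1+\beta}$ map $F:\R^D\to\R^D$ with $F|_M=f$ and $d_xF=d_xf\circ P_x$ for
$x\in M$. Fix $K\ge10e^\chi$ so large that:
\begin{itemize}
\item[(K1)] $\|d_xF\|\le K$ and $\|d_xF-d_yF\|\le K|x-y|^\beta$ for all $x,y\in\R^D$;
\item[(K2)] $f$ and $f^{-1}$ are $K$-Lipschitz on $M$;
\item[(K3)] $F(x)\in M$ whenever $\dist(x,M)\le 1/K$.
\end{itemize}
Put
$$\gamma:=\frac{\beta\chi}{4\log K}\in(0,\beta/4),\qquad \theta:=K^{-9/\gamma}.$$
Any $\gamma\in(0,\beta]$ would do for the main results. This particular value is used
only in Proposition \ref{splitting}.

\section{Finite-time hyperbolicity and chains}\label{s.chains}

\subsection{A Lipschitz measure of hyperbolicity}
\begin{definition}\label{defQ}
For $N\ge1$, let $G_N$ be the compact set of all $x\in M$ such that
$$\max\{|d_xf^N\xi|,|d_xf^{-N}\xi|\}\ge4e^{\chi N}|\xi|
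\quad\text{for all }\xi\in T_xM.$$
With the convention $\dist(x,\varnothing)=\infty$, define $Q:M\to[0,\theta]$ by
$$Q(x):=\sup_{N\ge1}\max\{0,\ \theta^N-\dist(x,G_N)\}.$$
\end{definition}

This is a supremum of $1$-Lipschitz functions, and it is attained because
$\theta^N\to0$. Therefore:
\begin{itemize}
\item[(Q1)] $|Q(x)-Q(y)|\le|x-y|$;
\item[(Q2)] if $0<q\le Q(x)$, then $|x-y|+q\le\theta^N$ for some $N\ge1$ and
$y\in G_N$.
\end{itemize}
Call $p\in M$ {\em tempered} if $Q(f^n(p))>0$ for all $n\in\Z$ and
$\frac1n\log Q(f^n(p))\to0$ as $n\to\pm\infty$. The tempered points form an invariant
Borel set.

\begin{lemma}\label{tempered}
If $\mu$ is $\chi$-hyperbolic, then $\mu$-almost every point is tempered.
\end{lemma}
\begin{proof}
Choose $\lambda>\chi$ such that $\mu$ has no exponent in $[-\lambda,\lambda]$, and put
$$c(x):=\inf_{N\ge0}\ \min_{\xi\in T_xM,\ |\xi|=1}
e^{-\lambda N}\max\{|d_xf^N\xi|,|d_xf^{-N}\xi|\}\in[0,1].$$
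By the Oseledec theorem, for a.e.\ $x$ there are a splitting $T_xM=H^s\oplus H^u$ and
a constant $C=C(x)$ such that
$$|d_xf^N\xi^u|\ge C^{-1}e^{\lambda N}|\xi^u|,\qquad |d_xf^N\xi^s|\le C|\xi^s|
\qquad(N\ge0,\ \xi^s\in H^s,\ \xi^u\in H^u),$$
and likewise for $f^{-N}$ with $s$ and $u$ exchanged. The two components of a unit
vector are bounded in terms of $x$, and one of them has norm at least $\frac12$. So
the $N$-th term of the infimum is at least $1/(4C)$ for large $N$. All the terms are
positive, whence $c(x)>0$.

By (K2), applying $df^{\pm1}$ changes each of $|\xi|$, $|d_xf^N\xi|$ and
$|d_xf^{-N}\xi|$ by a factor of at most $K$. Hence
$K^{-2}c\le c\circ f\le K^2c$. We now use a standard argument, which also appears in
a footnote of \cite{BO}. Birkhoff's theorem for the bounded function
$\log c\circ f-\log c$ shows that $\frac1n\log c(f^n(p))$ converges a.e.\ as
$n\to+\infty$ and as $n\to-\infty$. Both limits vanish, since by Poincar\'e
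recurrence $\log c(f^n(p))$ is bounded along a subsequence in each direction.

Finally, if $c(x)>0$, then $x\in G_N$ for
$N=\lceil\log(4/c(x))/(\lambda-\chi)\rceil$, and so $\theta^N\le Q(x)\le1$. The lemma
follows.
\end{proof}

\subsection{Symbols and chains}
Let $I:=\{e^{-\chi\ell}:\ell=0,1,2,\dots\}$. For each $q\in I$, fix a finite ordered
set $M_q\subset M$ which comes within distance $(q/K)^2$ of every point of $M$.

\begin{definition}
A {\em symbol} is a triple $(x,q,s)$, with $q\in I$, $x\in M_q$ and
$s\in\{-1,0,1\}$, such that
\begin{itemize}
\item[(S1)] $q\le Q(x)$;
\item[(S2)] if $s=0$, then $Q(x)\le3e^\chi q$.
\end{itemize}
Draw an edge $(x,q,s)\to(x',q',s')$ when
\begin{itemize}
\item[(E1)] $|f(x)-x'|\le q^2$ and $e^{-\chi}\le q'/q\le e^\chi$;
\item[(E2)] $s=1$ implies $q'=e^{-\chi}q$, and $s'=-1$ implies $q=e^{-\chi}q'$.
\end{itemize}
Let $\mathcal G$ be the graph formed by those symbols and edges which lie on a cycle.
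Denote its set of vertices by $\mathcal V$ and its TMS by $\Sigma$. The elements of
$\Sigma$ are called {\em chains}.
\end{definition}

The entry $s$ says why the radius $q$ is not larger: either $q$ is comparable to
$Q(x)$, or it is held down by the neighbor in direction $s$. We record three
properties of $\mathcal G$.
\begin{itemize}
\item[(G1)] For each $t>0$, only finitely many symbols have $q\ge t$.
\item[(G2)] Every vertex has finite degree, by (G1) and (E1).
\item[(G3)] Every finite path is part of a periodic chain. Indeed, each edge lies on
a cycle, so one can return from the end of the path to its beginning, one edge at a
time.
\end{itemize}

For a chain $\un v$ we always write $v_n=(x_n,q_n,s_n)$ and
$B_n:=\{y\in\R^D:|y-x_n|\le q_n\}$. We say that $\un v$ {\em shadows} $p\in M$ if
$f^n(p)\in B_n$ for all $n\in\Z$.

\begin{prop}\label{sufficient}
If $\mu$ is $\chi$-hyperbolic, then $\mu$-almost every point is shadowed by a regular
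chain.
\end{prop}
\begin{proof}
For tempered $p$, the minimum
$$\rho(p):=\tfrac12\min_{k\in\Z}e^{\chi|k|}Q(f^k(p))\in(0,1)$$
is attained, and $\rho(f^{\pm1}(p))\ge e^{-\chi}\rho(p)$. Let $s(p)\in\{-1,0,1\}$ be
the sign of the least minimizing $k$. If $s=s(p)\neq0$, then
$\rho(f^s(p))\le\frac12e^{\chi(|k|-1)}Q(f^k(p))$, and so
$\rho(f^s(p))=e^{-\chi}\rho(p)$.

Let $q(p)$ be the element of $I$ in $(e^{-\chi}\rho(p),\rho(p)]$. This rounding is
monotone and commutes with multiplication by $e^{-\chi}$. Thus
$q(f^{\pm1}(p))\ge e^{-\chi}q(p)$, with equality in direction $s(p)$ when
$s(p)\ne0$. Let $x(p)$ be the first point of $M_{q(p)}$ within $(q(p)/K)^2$ of $p$,
and put $v(p):=(x(p),q(p),s(p))$.

By (Q1), $Q(x(p))\ge2\rho(p)-q(p)\ge q(p)$. If $s(p)=0$, then also
$Q(x(p))\le2\rho(p)+q(p)\le3e^\chi q(p)$. So $v(p)$ is a symbol. For the sequence
$v_n:=v(f^n(p))$ we have already checked (E2) and the second half of (E1), and
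$$|f(x_n)-x_{n+1}|\le K(q_n/K)^2+(e^\chi q_n/K)^2\le q_n^2 .$$
The map $v(\cdot)$ is Borel and takes countably many values. By Lemma \ref{tempered}
and Poincar\'e recurrence, for a.e.\ $p$ each symbol occurring in $(v_n)$ occurs
infinitely often in both directions. Then each edge $v_n\to v_{n+1}$ lies on a cycle,
and $(v_n)$ is a regular chain shadowing $p$.
\end{proof}

\section{The shadowing lemma}\label{s.shadow}

\subsection{The linear estimate}
A {\em linearization} of a chain is a sequence of $D\times D$ matrices
$(A_n)_{n\in\Z}$ such that
$$\|A_n\|\le K\quad\text{and}\quad\|A_n-d_{x_n}F\|\le Kq_n^\beta.$$
By (K1), these bounds hold for $A_n=d_yF$ with $y\in B_n$. Hence, for $y,z\in B_n$,
they also hold for the {\em mean value matrix} $A_n=\int_0^1d_{z+t(y-z)}F\,dt$, which
satisfies $F(y)-F(z)=A_n(y-z)$.

\begin{theorem}\label{linear}
Let $(A_n)$ be a linearization of a chain, let $(\xi_n)_{n\in\Z}$ be a bounded
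sequence in $\R^D$, and put $\zeta_n:=\xi_{n+1}-A_n\xi_n$. Then for all $j\in\Z$,
$$|\xi_j|\le K^{-2}\sup_{n\in\Z}\,e^{-\chi|n-j|}q_n^{-\gamma}|\zeta_n|.$$
\end{theorem}
\begin{proof}
\textit{Claim}: For every $n$ there is $N=N(n)\ge1$ such that
\begin{equation}\label{local}
|\xi_n|\le\tfrac12e^{-\chi N}\Big(\max_{|k-n|\le N}|\xi_k|
+K^{-2}\max_{|k-n|\le N}q_k^{-\gamma}|\zeta_k|\Big).
\end{equation}

The claim implies the theorem. Let $V:=\sup_ne^{-\chi|n-j|}|\xi_n|<\infty$, and let
$W$ be the supremum in the statement. Multiply \eqref{local} by $e^{-\chi|n-j|}$, and
note that $|k-j|\le|n-j|+N$ when $|k-n|\le N$. This gives
$V\le\frac12(V+K^{-2}W)$, so $|\xi_j|\le V\le K^{-2}W$.

\medskip
\textit{Proof of the claim}: By shifting the chain, assume $n=0$. By (S1) and (Q2),
there are $N\ge1$ and $y\in G_N$ such that $|x_0-y|$ and $q_0$ are at most
$t:=\theta^N$. We will use
$$t\le t^\beta\le t^\gamma=K^{-9N}\qquad\text{and}\qquad K^N\ge10e^{\chi N}.$$
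Below, $k$ ranges over $[-N,N]$.

We first compare the chain with the orbit of $y$. By (E1), $q_k\le K^Nt$, and so
$|f(x_k)-x_{k+1}|\le K^{2N}t^2\le t$. By (K2), the distances
$\delta_k:=|x_k-f^k(y)|$ satisfy $\delta_{k+1}\le K\delta_k+t$ and
$\delta_k\le K(\delta_{k+1}+t)$ for $k<N$. Since $\delta_0\le t$, we get
$\delta_k\le(2K)^{|k|}t\le K^{2N}t$. Thus $L_k:=d_{f^k(y)}F$ satisfies
$$\|A_k-L_k\|\le Kq_k^\beta+K\delta_k^\beta\le2K^{2N+1}t^\beta\le K^{-5N}.$$

Next we compare $(\xi_k)$ with the sequence given by $\eta_{-N}:=\xi_{-N}$ and
$\eta_{k+1}:=L_k\eta_k$. We have $|\eta_k|\le K^{2N}|\xi_{-N}|$ and
$$\xi_{k+1}-\eta_{k+1}=A_k(\xi_k-\eta_k)+(A_k-L_k)\eta_k+\zeta_k.$$
Put $Z:=\max_{|k|\le N}q_k^{-\gamma}|\zeta_k|$, so that
$|\zeta_k|\le(K^Nt)^\gamma Z\le K^{-8N}Z$. Since $1+K+\dots+K^{2N-1}\le K^{2N}$, the
recursion gives
$$|\xi_k-\eta_k|\le K^{2N}\big(K^{-3N}|\xi_{-N}|+K^{-8N}Z\big)
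=K^{-N}|\xi_{-N}|+K^{-6N}Z=:E.$$

Now $\eta_0\in T_yM$, $d_yf^N\eta_0=\eta_N$, and
$d_yf^{-N}\eta_0=P_{f^{-N}(y)}\xi_{-N}$. As $y\in G_N$, it follows that
$|\eta_0|\le\frac14e^{-\chi N}\max\{|\xi_{-N}|,|\xi_N|+E\}$. Therefore
$$|\xi_0|\le\tfrac14e^{-\chi N}\max\{|\xi_{-N}|,|\xi_N|\}+2E.$$
This implies \eqref{local}, because $2K^{-N}\le\frac14e^{-\chi N}$ and
$2K^{-6N}\le\frac12e^{-\chi N}K^{-2}$.
\end{proof}

\subsection{A Markov extension}
\begin{theorem}\label{shadow}
Every chain $\un v$ shadows exactly one point $\pi(\un v)\in M$, and
\begin{equation}\label{close}
|f^n(\pi(\un v))-x_n|\le q_n/K\qquad(n\in\Z).
\end{equation}
The map $\pi:\Sigma\to M$ is H\"older continuous, and $\pi\circ\sigma=f\circ\pi$.
\end{theorem}
\begin{proof}
\textit{Part 1: If $p,p'\in M$ and $f^n(p),f^n(p')\in B_n$ for $|n|\le m$, then
$|p-p'|\le e^{-\chi m}$.}

For $|n|\le m$, let $\xi_n:=f^n(p)-f^n(p')$, and let $A_n$ be the mean value matrix
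of these two points. For $|n|>m$, let $\xi_n:=0$ and $A_n:=d_{x_n}F$. Then
$\zeta_n=0$ unless $n\in\{-m-1,m\}$, and in these two cases $|\zeta_n|\le2Kq_n$.
Theorem \ref{linear} gives $|\xi_0|\le2K^{-1}e^{-\chi m}\le e^{-\chi m}$.

\medskip
\textit{Part 2: A periodic chain shadows a point satisfying \eqref{close}.}

Let $T$ be a period. Give $(\R^D)^{\Z/T\Z}$ the norm $\|\un y\|=\max_n|y_n|$, and
consider the $C^1$ self-map of this space
$$\Phi(\un y):=\big(q_n^{-2}(y_{n+1}-F(y_n))\big)_{n\in\Z/T\Z}.$$
Let $\un y$ minimize $\|\Phi\|$ on the compact set $B:=\prod_{n\in\Z/T\Z}B_n$. By
(E1), $\|\Phi(\un y)\|\le\|\Phi(\un x)\|\le1$. Apply Theorem \ref{linear} to the
periodic sequence $\xi_n:=y_n-x_n$, with the mean value matrices. Here
$$\zeta_n=(y_{n+1}-F(y_n))-(x_{n+1}-F(x_n)),$$
so $q_n^{-\gamma}|\zeta_n|\le2q_n\le2e^{\chi|n-j|}q_j$. Hence
$|y_j-x_j|\le2K^{-2}q_j\le q_j/K$ for all $j$. In particular, $\un y$ is an interior
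point of $B$.

A vector in the kernel of $d_{\un y}\Phi$ is a periodic solution of
$\xi_{n+1}=d_{y_n}F\,\xi_n$, so it vanishes by Theorem \ref{linear}. The dimension
being finite, $d_{\un y}\Phi$ is invertible. By the inverse function theorem,
$\Phi[B]$ contains a neighborhood of $\Phi(\un y)$, and minimality forces
$\Phi(\un y)=0$. Thus $y_{n+1}=F(y_n)$ for all $n$. These points lie in $M$ by (K3),
so they form an orbit of $f$.

\medskip
\textit{Part 3: Conclusion.} Let $\un v$ be any chain. By (G3) and Part 2, for each
$m$ there is $p_m\in M$ with $|f^n(p_m)-x_n|\le q_n/K$ for $|n|\le m$. Any limit
point of $(p_m)$ satisfies \eqref{close}. By Part 1 the shadowed point is unique,
which gives $\pi\circ\sigma=f\circ\pi$. Part 1 also shows that
$|\pi(\un u)-\pi(\un v)|\le e^{-\chi m}$ when $u_n=v_n$ for $|n|\le m$. So $\pi$ is
H\"older continuous.
\end{proof}

\section{The inverse problem for regular chains}\label{s.inverse}

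\begin{definition}
For $v=(x,q,s)$ and $v'=(x',q',s')$ in $\mathcal V$, write $v\sim v'$ if
$$|x-x'|\le(q+q')/K\qquad\text{and}\qquad\max\{q/q',\,q'/q\}\le4e^\chi.$$
\end{definition}
This relation is reflexive and symmetric. By (G1), each set
$[v]:=\{w\in\mathcal V:w\sim v\}$ is finite. The next theorem says that $\sim$ is a
{\em Bowen relation} for $\pi|_{\Sigma^\#}$, in the sense of Boyle and Buzzi
\cite{BB}.

\begin{theorem}\label{inverse}
Let $\un v,\un v'\in\Sigma^\#$. Then $\pi(\un v)=\pi(\un v')$ if and only if
$v_n\sim v_n'$ for all $n\in\Z$.
\end{theorem}
\begin{proof}
Suppose that $v_n\sim v_n'$ for all $n$. By \eqref{close},
$$|f^n(\pi(\un v'))-x_n|\le(q_n+2q_n')/K\le9e^\chi q_n/K\le q_n.$$
So $\un v$ shadows $\pi(\un v')$, and $\pi(\un v)=\pi(\un v')$.

Conversely, suppose that $\pi(\un v)=\pi(\un v')$. By \eqref{close},
$|x_n-x_n'|\le(q_n+q_n')/K$ for all $n$. By symmetry, it remains to fix $n$ and prove
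$q_n'\le4e^\chi q_n$.

There is an index $m$ with $s_m=0$ and $q_n=e^{\chi|m-n|}q_m$. If $s_n=0$, take
$m=n$. Suppose that $s_n=1$. By (E2), $s_k=1$ implies $q_{k+1}=e^{-\chi}q_k$, and
hence $s_{k+1}\ne-1$. We cannot have $s_k=1$ for all $k\ge n$, for then $q_k\to0$ and
$\un v$ would not be regular. So the first $m>n$ with $s_m\ne1$ works. The case
$s_n=-1$ is the same with time reversed.

At this index, (S1), (Q1) and (S2) give
$$q_m'\le Q(x_m')\le Q(x_m)+|x_m-x_m'|\le3e^\chi q_m+\tfrac1{10}(q_m+q_m').$$
Hence $q_m'\le4e^\chi q_m$. By (E1),
$q_n'\le e^{\chi|m-n|}q_m'\le4e^\chi q_n$.
\end{proof}

\section{A finite-to-one coding}\label{s.finite}
This section is combinatorial. It uses only (G2), Theorem \ref{inverse}, and the fact
that $\sim$ is reflexive and symmetric with all sets $[v]$ finite.

\subsection{The lexicographic extension}
Fix a total order $<$ on $\mathcal V$. For an edge $v\to v'$ and a set
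$S\subset\mathcal V$, put
$$\Gamma(v,S,v'):=\big\{w\in[v']:\ (v\to w\text{ and }w<v')\ \text{ or }\
(u\to w\text{ for some }u\in S)\big\}.$$
One should think of $S$ as the set of endpoints of competing paths, which branched
off the given path through a smaller vertex and have stayed related to it since. The
rule $\Gamma$ updates this set.

\begin{definition}
The graph $\wh{\mathcal G}$ has as vertices the pairs $(v,S)$ with $v\in\mathcal V$
and $S\subset[v]\setminus\{v\}$. There is an edge $(v,S)\to(v',S')$ when $v\to v'$
and $S'=\Gamma(v,S,v')$. Let $\wh\Sigma$ be the space of its bi-infinite paths, let
$\tau:\wh\Sigma\to\Sigma$ forget the sets $S$, and put $\wh\pi:=\pi\circ\tau$.
\end{definition}

Discarding the vertices which lie on no bi-infinite path does not change $\wh\Sigma$,
so $\wh\Sigma$ is a TMS. Only finitely many vertices lie over each $v\in\mathcal V$.
Hence $\wh\Sigma$ is locally compact by (G2), and
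$\wh\Sigma^\#=\tau^{-1}[\Sigma^\#]$ by the pigeonhole principle. By Theorem
\ref{inverse}, the relation $\sim$ on first entries is a Bowen relation for
$\wh\pi|_{\wh\Sigma^\#}$. It is locally finite, meaning that
$$\wh N(v,S):=\#\{\text{vertices }(v',S')\text{ of }\wh{\mathcal G}:v'\sim v\}
<\infty.$$

\subsection{The image and the fibers}
\begin{prop}\label{onto}
$\wh\pi[\wh\Sigma^\#]=\pi[\Sigma^\#]$.
\end{prop}
\begin{proof}
The inclusion $\subset$ is clear. Let $\un u\in\Sigma^\#$, $p:=\pi(\un u)$ and
$\mathcal F:=\pi^{-1}[\{p\}]\cap\Sigma^\#$. By Theorem \ref{inverse},
$v_n\in[u_n]$ for all $\un v\in\mathcal F$ and all $n$. So, given $m\ge1$, there are
finitely many words $(v_{-m},\dots,v_m)$ with $\un v\in\mathcal F$. Choose
$\un v\in\mathcal F$ whose word is lexicographically least, reading from left to
right. Define
$$S_{-m}:=\varnothing,\qquad S_{n+1}:=\Gamma(v_n,S_n,v_{n+1})\quad(-m\le n<m).$$

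We claim that $v_n\notin S_n$ for $|n|\le m$. Otherwise, tracing the definition of
$\Gamma$ backwards, we find $k\in(-m,n]$ and a path
$$v_{k-1}\to w_k\to\cdots\to w_n=v_n,\qquad w_k<v_k,\qquad
w_j\sim v_j\quad(k\le j\le n).$$
Replace $v_k,\dots,v_n$ by $w_k,\dots,w_n$ in $\un v$. The result is a regular chain,
it belongs to $\mathcal F$ by Theorem \ref{inverse}, and its word is smaller. This is
a contradiction.

Thus $(v_n,S_n)_{|n|\le m}$ is a path in $\wh{\mathcal G}$. Its $n$-th vertex lies
over $[u_n]$, hence in a finite set independent of $m$. Letting $m\to\infty$, a
diagonal argument gives a bi-infinite path $\un z\in\wh\Sigma$ with $z_n$ over
$[u_n]$ for all $n$. Since $\un u$ is regular, so is $\un z$, by the pigeonhole
principle. By Theorem \ref{inverse}, $\wh\pi(\un z)=p$.
\end{proof}

\begin{prop}\label{fibers}
Suppose that $\un z\in\wh\Sigma$ visits $a$ at infinitely many negative times and $b$
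at infinitely many positive times. Then $\wh\pi(\un z)$ has at most
$\wh N(a)\wh N(b)$ preimages in $\wh\Sigma^\#$.
\end{prop}
\begin{proof}
Suppose that there are $\wh N(a)\wh N(b)+1$ distinct preimages. Choose $m<0<n$ with
$z_m=a$ and $z_n=b$, so far apart that these preimages have distinct restrictions to
$[m,n]$. By Theorem \ref{inverse}, each of them has one of $\wh N(a)$ vertices at
time $m$, and one of $\wh N(b)$ vertices at time $n$. So two of them, say
$(v_j,S_j)_j$ and $(v_j',S_j')_j$, agree at both times. Also $v_j\sim v_j'$ for all
$j$, again by Theorem \ref{inverse}.

Let $k\in(m,n)$ be the first time after $m$ at which they differ. Since
$S_k=\Gamma(v_{k-1},S_{k-1},v_k)$ and $S_k'=\Gamma(v_{k-1},S_{k-1},v_k')$, we have
$v_k\ne v_k'$; say $v_k'<v_k$. The first clause in $\Gamma$ gives $v_k'\in S_k$. The
second clause then gives $v_j'\in S_j$ for all $j\ge k$, by induction. In particular
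$v_n=v_n'\in S_n$, contrary to the definition of a vertex.
\end{proof}

\section{Proof of the main results}
Set $\Sigma_\chi:=\wh\Sigma$, $\pi_\chi:=\wh\pi$ and $N_\chi:=\wh N$.

\begin{proof}[Proof of Theorems \ref{main} and \ref{bound}]
We have seen that $\Sigma_\chi$ is a locally compact TMS. The map $\tau$ is
$1$-Lipschitz and commutes with the shifts. So by Theorem \ref{shadow}, $\pi_\chi$ is
H\"older continuous and $\pi_\chi\circ\sigma=f\circ\pi_\chi$. By Propositions
\ref{sufficient} and \ref{onto}, $\pi_\chi[\Sigma_\chi^\#]$ carries every
$\chi$-hyperbolic measure. Proposition \ref{fibers} is Theorem \ref{bound}, and it
shows that $\pi_\chi$ is finite-to-one on $\Sigma_\chi^\#$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
We use two classical theorems. The first is due to Lusin and Novikov
\cite[(18.10), (15.2)]{Kechris}: a countable-to-one Borel map between standard Borel
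spaces sends Borel sets to Borel sets, and its domain is a countable disjoint union
of Borel sets on which it is injective. It follows that
$X:=\pi_\chi[\Sigma_\chi^\#]$ is Borel, and that the uniform probability measure
$\nu_p$ on the finite set $\mathcal F_p:=\pi_\chi^{-1}[\{p\}]\cap\Sigma_\chi^\#$
depends measurably on $p\in X$.

The shift maps $\mathcal F_p$ bijectively onto $\mathcal F_{f(p)}$. So
$\nu:=\int_X\nu_p\,d\mu(p)$ is a shift-invariant probability measure which projects
to $\mu$. As $\mu$ is ergodic, almost every ergodic component of $\nu$ also projects
to $\mu$. Let $\wh\mu$ be such a component.

The second theorem is the Abramov--Rokhlin formula \cite{AR}:
$$h_{\wh\mu}(\sigma)=h_\mu(f)+\sup_\alpha\lim_{n\to\infty}\frac1n
H_{\wh\mu}\Big(\bigvee_{i=0}^{n-1}\sigma^{-i}\alpha\ \Big|\
\pi_\chi^{-1}\mathcal B\Big),$$
where $\alpha$ runs over finite Borel partitions and $\mathcal B$ is the Borel
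$\sigma$-algebra of $M$. The invariant function $\#\mathcal F_p$ equals a constant
$k$ almost everywhere. Since $\wh\mu(\Sigma_\chi^\#)=1$, the conditional measures of
$\wh\mu$ over $M$ are carried by $k$ points. All the conditional entropies above are
therefore at most $\log k$, and $h_{\wh\mu}(\sigma)=h_\mu(f)$.
\end{proof}

This completes the proof of the main results. For use in applications, we add the
counterpart of the last proposition of \cite{BO}. It is stated for $\Sigma$, and
passes to $\Sigma_\chi$ through $\tau$.

\begin{prop}\label{splitting}
Let $\un v\in\Sigma$ and $p=\pi(\un v)$. Let $E^s(p)$ and $E^u(p)$ consist of the
vectors in $T_pM$ with bounded forward and backward orbit, respectively. Then
$T_pM=E^s(p)\oplus E^u(p)$, and
$$\|d_pf^n|_{E^s(p)}\|,\ \|d_pf^{-n}|_{E^u(p)}\|\le q_0^{-\gamma}e^{-\chi n}
\qquad(n\ge0).$$
Both subspaces are H\"older continuous functions of $\un v$.
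\end{prop}
\begin{proof}
\textit{Part 1: The splitting.} Take the linearization $A_n:=d_{f^n(p)}F$. For each
$w\in\R^D$ there is a bounded sequence $(\xi_n)$ with $\zeta_{-1}=w$ and $\zeta_n=0$
for $n\ne-1$. To see this, take a chain of period $T>2m$ which agrees with $\un v$ on
$[-m,m]$, where $m\ge1$, and linearize it along the periodic orbit it shadows. By
Theorem \ref{linear}, the map $\xi\mapsto\zeta$ on $T$-periodic sequences is
injective, hence onto. Solve for $\zeta_n=w$ when $n\equiv-1\pmod T$, and
$\zeta_n=0$ otherwise. By the same theorem the solution is bounded by
$q_{-1}^{-\gamma}|w|$. As $\pi$ is continuous, a coordinatewise limit point as
$m\to\infty$ is the required sequence.

By Theorem \ref{linear}, this sequence is unique, and
\begin{equation}\label{green}
|\xi_n|\le K^{-2}e^{-\chi|n+1|}q_{-1}^{-\gamma}|w|
\le q_0^{-\gamma}e^{-\chi|n|}|w|.
\end{equation}
Put $\Pi w:=\xi_0$. If $w\perp T_pM$, then $\xi_0=w$ and all other terms vanish. If
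$w\in T_pM$, then every $\xi_n$ is tangent to $M$ at $f^n(p)$, with
$\xi_n=d_pf^n\xi_0$ for $n\ge0$ and $\xi_n=d_pf^n(\xi_0-w)$ for $n<0$. So
$\Pi w\in E^s(p)$ and $w-\Pi w\in E^u(p)$. Also $E^s(p)\cap E^u(p)=\{0\}$, by Theorem
\ref{linear}. This proves the splitting, and \eqref{green} gives the bounds.
Moreover, $\mathrm{Id}-\Pi$ and $\Pi-\mathrm{Id}+P_p$ are projections of $\R^D$ onto
$E^u(p)$ and $E^s(p)$.

\medskip
\textit{Part 2: H\"older continuity.} Let $\un v'$ be a chain with $v_0'=v_0$, and
mark its objects by primes. By \eqref{close}, $\delta:=|p-p'|\le q_0$. Since
$4\gamma\le\beta$ and $K^{4\gamma}\le e^\chi$, (K1) and (K2) give
$$\|A_n'-A_n\|\le2K|f^n(p)-f^n(p')|^{4\gamma}\le2Ke^{\chi|n|}\delta^{4\gamma}.$$
Apply Theorem \ref{linear} to $(A_n)$ and $(\xi_n'-\xi_n)$. The errors are
$(A_n'-A_n)\xi_n'$, which have norm at most $2K\delta^{4\gamma}q_0^{-\gamma}|w|$ by
\eqref{green}. As $e^{-\chi|n|}q_n^{-\gamma}\le q_0^{-\gamma}$, we obtain
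$$\|\Pi'-\Pi\|\le q_0^{-2\gamma}\delta^{4\gamma}\le\delta^{2\gamma}.$$
The map $p\mapsto P_p$ is Lipschitz, and $\pi$ is H\"older continuous. So the two
projections, and hence their ranges, are H\"older continuous in $\un v$ for fixed
$v_0$, with constants independent of $v_0$. If $v_0'\ne v_0$, then
$d(\un v,\un v')=1$ and there is nothing to prove.
\end{proof}

\end{document}
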